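\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Linear recurrent sequences modulo one]{A short proof of a theorem on
linear recurrent sequences modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ye, and Zheng gave conditions under which a real linear recurrent
sequence has infinitely many limit values modulo one, together with lower
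bounds for the spread of these values. We give a short, self-contained proof
of their theorem, based on shift operators and rounding.
\end{abstract}
\maketitle

\section{Introduction}

The distribution modulo one of polynomial sequences was settled by Weyl
\cite{Weyl}. Geometric progressions have proved much harder. For algebraic
$\alpha>1$, the work of Vijayaraghavan \cite{Vija} and Pisot \cite{Pisot}
determines when $(\xi\alpha^k)_{k\ge1}$ has finitely many limit values modulo
one. In connection with a problem of Mahler \cite{Mahler}, Flatto, Lagarias,
and Pollington \cite{FLP} proved that the largest and smallest limit values of
the fractional parts of $\xi(p/q)^k$ are at least $1/p$ apart, for $\xi>0$ and
coprime $p>q>1$. Dubickas \cite{D-BLMS,D-dist,D-rec} obtained such bounds for
algebraic ratios and polynomial coefficients. Recently Chen, Ye, and Zheng
\cite{CYZ} extended both kinds of results to general linear recurrent
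sequences. The purpose of this paper is to give a simpler proof of their main
theorem.

We begin with notation. Write $\pi\colon\R\to\R/\Z$ for the quotient map and
$\lVert t\rVert$ for the distance from $t$ to $\Z$. Sequences are indexed by
$k\ge1$, and $T$ is the shift. Thus a polynomial $A=\sum_i a_iX^i\in\CC[X]$
acts on sequences by $(A(T)u)_k=\sum_i a_iu_{k+i}$. Its \emph{length} is
$L(A)=\sum_i\lvert a_i\rvert$.

We call a complex sequence $u$ \emph{recurrent} if, for some $A\neq0$, the
sequence $A(T)u$ vanishes for all large $k$. As is well known, this holds if
and only if
\[
u_k=\sum_{\alpha\in\CC^\times}G_\alpha(k)\alpha^k\qquad\text{for all large }k,
\]
where the $G_\alpha\in\CC[X]$ are zero for all but finitely many $\alpha$. The
polynomials $G_\alpha$ are unique, and we call them the \emph{coefficients}
of~$u$.

The following notions are due to Dubickas and to Chen, Ye, and Zheng,
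respectively.

\begin{defn}\label{d:length}
The \emph{reduced length} $\ell(P)$ of $P\in\R[X]$ is the infimum of $L(PB)$
over all $B\in\R[X]$ whose leading or constant coefficient is $1$. For nonzero
$R\in\Z[X]$, the \emph{overreduced length} $\lambda(R)$ is the least value of
$\ell(P)$ over the factorizations $R=PQ$ in $\Z[X]$ in which the roots of $Q$
of modulus $\ge1$ are simple and are roots of unity.
\end{defn}

Note that $\lambda(R)\ge1$, since $PB$ shares its highest or its lowest
nonzero coefficient with $P$. Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorem 1.3]{CYZ}}]\label{t:main}
Let $R\in\Z[X]$ be nonzero, and let $x$ be a real sequence with $R(T)x=0$ and
with coefficients $F_\alpha$. Consider the following conditions, each required
for some $\alpha\in\CC^\times$ and, where it occurs, some field automorphism
$\sigma$ of $\CC$:
\begin{enumerate}[\upshape(a)]
\item $\lvert\alpha\rvert>1$, $F_\alpha\ne0$, and $\alpha$ is not an algebraic
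  integer;
\item $\lvert\alpha\rvert=1$, $F_\alpha$ is nonconstant, and $\alpha$ is not
  an algebraic integer;
\item $\lvert\alpha\rvert>1$, $\lvert\sigma\alpha\rvert>1$, and
  $\sigma F_\alpha-F_{\sigma\alpha}\ne0$;
\item $\lvert\alpha\rvert\ge1$, $\lvert\sigma\alpha\rvert\ge1$, and
  $\sigma F_\alpha-F_{\sigma\alpha}$ is nonconstant;
\item $\lvert\alpha\rvert>1$, $\lvert\sigma\alpha\rvert\ge1$, and
  $\sigma F_\alpha-F_{\sigma\alpha}\ne0$.
\end{enumerate}
Each of {\upshape(a)--(e)} implies assertion {\upshape(1)} below, and each of
{\upshape(a)--(d)} implies {\upshape(2)} and {\upshape(3)}.
\begin{enumerate}[\upshape(1)]
\item The set $E$ of limit values of $(\pi(x_k))_{k\ge1}$ is infinite.
\item $\limsup_{k\to\infty}\lVert x_k\rVert\ge1/L(R)$.
\item For each $M\ge1$ there is $0\le l<M$ such that no interval of $\R/\Z$ of
  length $<1/\lambda(R)$ contains all limit values of
  $(\pi(x_{kM+l}))_{k\ge1}$.
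\end{enumerate}
\end{theorem}

In \cite{CYZ} the sequence is written $x_k=\sum_iF_i(k)\alpha_i^k$, with zero
polynomials allowed. Putting $F_{\alpha_i}=F_i$ gives the conditions above.

We prove the three assertions in the same way. If one of them fails, we round
$x$ to a recurrent sequence $u$ that takes finitely many values modulo one.
For such a $u$, the sequence $(\sigma(u_k)-u_k)_{k\ge1}$ takes finitely many
values in $\CC$. This observation, with one lemma on isolating a term of a
recurrent sequence, rules out the conditions of the theorem.

The proof in \cite{CYZ} uses a lemma on integer recurrences from \cite{D-rec},
explicit formulas for coefficients, the poles of a generating function, the
Morse--Hedlund theorem \cite{MH}, and Kronecker's approximation theorem. It
also needs a separate quantitative estimate for condition (e). Here
Lemma~\ref{l:isolate} takes the place of the first three tools, and the
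iteration of a map on a finite set takes the place of the word combinatorics
and the accompanying estimates. Kronecker's theorem and the estimate for (e)
are not needed at all, because $u$ is not required to be a sequence of
integers.

Several ideas come from earlier work. The plan of showing that the integer
parts cannot be recurrent is due to Dubickas and Novikas \cite{DN} and
Dubickas \cite{D-BLMS,D-rec}, and it is followed in \cite{CYZ}. Our argument
for (2) is the one given there. Rounding to the nearest limit value occurs in
Dubickas's development \cite{D-inf} of Vijayaraghavan's method. Isolating a
term by shift operators is a standard device, used in \cite{CYZ} for
condition~(e), and Lemma~\ref{l:isolate}(iv) is a form of Fatou's lemma
\cite{Fatou}. Lemma~\ref{l:round} is a counterpart of \cite[Lemma~3]{D-dist}
and \cite[Lemma~3.3]{CYZ}. Its proof is the classical finite-state argument
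that also underlies the Morse--Hedlund theorem.

Section~\ref{s:isolate} contains the algebraic part of the argument, and
Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}.
Section~\ref{s:final} records a criterion for the finiteness of $E$ that comes
out of the same proof.

\section{A consequence of isolating one term}\label{s:isolate}

\begin{lemma}\label{l:isolate}
Let $u$ be a recurrent sequence with coefficients $G_\alpha$, and fix $\alpha$
with $G_\alpha\ne0$.
\begin{enumerate}[\upshape(i)]
\item If $u$ is bounded, then $\lvert\alpha\rvert\le1$, and $G_\alpha$ is
  constant if $\lvert\alpha\rvert=1$.
\item If $u$ tends to $0$, then $\lvert\alpha\rvert<1$.
\item If $u$ takes finitely many values, then $\alpha$ is a root of unity and
  $G_\alpha$ is constant.
\item If the terms of $u$ lie in a finitely generated subgroup of $(\CC,+)$,
  then $\alpha$ is an algebraic integer.
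\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T-\beta$ sends $G(k)\gamma^k$ to
$(\gamma G(k+1)-\beta G(k))\gamma^k$. If $\beta\ne\gamma$, it preserves the
degree of the polynomial factor. If $\beta=\gamma\neq0$, it lowers this degree
by exactly one and kills constants. By composing such operators we can remove
all terms of $u$ other than $G_\alpha(k)\alpha^k$, and then lower the degree
of the remaining one at will. Hence some $A(T)u$ equals $\alpha^k$ for all
large $k$. If $G_\alpha$ is nonconstant, another equals $(k+b)\alpha^k$ for
all large $k$, where $b\in\CC$.

Each of the four hypotheses passes from $u$ to $A(T)u$ and is unaffected by
changing finitely many terms. It therefore holds for $(\alpha^k)_{k\ge1}$, and
also for $((k+b)\alpha^k)_{k\ge1}$ if $G_\alpha$ is nonconstant. This gives
(i)--(iii). In case (iv) it shows that the group
$\alpha\Z[\alpha]\cong\Z[\alpha]$ is finitely generated, so that $\alpha$ is
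an algebraic integer.
\end{proof}

\begin{prop}\label{p:key}
Let $x$ be as in Theorem~\ref{t:main}. Suppose that $x=u+y$, where $u$ is a
real recurrent sequence, $\pi(u_k)$ takes finitely many values, and $y$ is
bounded. Then none of {\upshape(a)--(d)} holds. If $y$ tends to $0$, then
{\upshape(e)} does not hold either.
\end{prop}

\begin{proof}
Let $G_\alpha$ be the coefficients of $u$. Then $y$ is recurrent with
coefficients $H_\alpha=F_\alpha-G_\alpha$. By Lemma~\ref{l:isolate}(i),
$H_\alpha$ is zero for $\lvert\alpha\rvert>1$ and constant for
$\lvert\alpha\rvert=1$.

The terms of $u$ lie in finitely many cosets of $\Z$, hence in a finitely
generated group. If $\alpha$ is not an algebraic integer,
Lemma~\ref{l:isolate}(iv) gives $G_\alpha=0$, so $F_\alpha=H_\alpha$. This
excludes (a) and (b).

Let $\sigma$ be an automorphism of $\CC$. Since $\sigma$ fixes $\Z$ pointwise,
$\sigma(u_k)-u_k$ depends only on $\pi(u_k)$, and so takes finitely many
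values. This sequence is recurrent, and its coefficient at $\sigma\alpha$ is
$\sigma G_\alpha-G_{\sigma\alpha}$. By Lemma~\ref{l:isolate}(iii), that
polynomial is constant, and it is zero unless $\sigma\alpha$, or equivalently
$\alpha$, is a root of unity. Now
\[
\sigma F_\alpha-F_{\sigma\alpha}
=(\sigma G_\alpha-G_{\sigma\alpha})+\sigma H_\alpha-H_{\sigma\alpha}.
\]
If $\lvert\alpha\rvert\ge1$ and $\lvert\sigma\alpha\rvert\ge1$, the three
terms on the right are constant, which excludes (d). If
$\lvert\alpha\rvert>1$, the first two vanish. The third vanishes if
$\lvert\sigma\alpha\rvert>1$, which excludes (c). When $y$ tends to $0$, it
also vanishes for $\lvert\sigma\alpha\rvert=1$ by Lemma~\ref{l:isolate}(ii),
which excludes (e).
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The next lemma is needed only for assertion (3).

\begin{lemma}\label{l:round}
Let $s$ be a bounded sequence of integers, let $a$ be a periodic sequence, and
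let $B\in\R[X]$ have leading or constant coefficient $1$. If
$\lvert(B(T)s)_k-a_k\rvert<1/2$ for all large $k$, then $s$ is ultimately
periodic.
\end{lemma}

\begin{proof}
Write $B=\sum_{i=0}^eb_iX^i$ and let $N$ be a period of $a$. The states
\[
\omega_k=(k\bmod N,\ s_k,\dots,s_{k+e})
\]
form a finite set $\Omega$. Let $k$ be large. If $b_e=1$, then $s_{k+e}$ is
the unique integer nearest to $a_k-\sum_{i<e}b_is_{k+i}$. If $b_0=1$, then
$s_k$ is the unique integer nearest to $a_k-\sum_{i>0}b_is_{k+i}$. So there is
a map $f\colon\Omega\to\Omega$ such that, for all large $k$, we have
$\omega_{k+1}=f(\omega_k)$ in the first case and $\omega_k=f(\omega_{k+1})$ in
the second.

As $\Omega$ has only finitely many self-maps, $f^{m+p}=f^m$ for some
$m,p\ge1$. In the first case, evaluating at $\omega_k$ gives
$\omega_{k+m+p}=\omega_{k+m}$. In the second, evaluating at $\omega_{k+m+p}$
gives $\omega_k=\omega_{k+p}$.
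\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We assume that one of the assertions fails and construct a decomposition
$x=u+y$ as in Proposition~\ref{p:key}, with $y\to0$ in the case of (1). We
will use the inequality
$\limsup\lvert(A(T)w)_k\rvert\le L(A)\limsup\lvert w_k\rvert$.

(1) Suppose that $E$ is finite. Let $u_k$ be a point of $\pi^{-1}(E)$ nearest
to $x_k$. Then $y=x-u$ tends to $0$, by the compactness of $\R/\Z$, and hence
so does $R(T)u=-R(T)y$. Since $R\in\Z[X]$, the terms of $R(T)u$ lie in a
finite union of cosets of $\Z$, a set with no accumulation point. Thus $R(T)u$
vanishes for large $k$, and $u$ is recurrent.

(2) Suppose that $\limsup\lVert x_k\rVert<1/L(R)$. Let $u_k$ be an integer
nearest to $x_k$, and put $y=x-u$. For large $k$, the terms of the integer
sequence $R(T)u=-R(T)y$ have absolute value $<1$, so they vanish. Thus $u$ is
recurrent.

(3) Suppose that, for each $0\le l<M$, the limit values of
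$(\pi(x_{kM+l}))_{k\ge1}$ lie in an interval of length $<1/\lambda(R)$, with
midpoint $\pi(c_l)$. Extend the $c_l$ to a real sequence $c$ of period $M$.
Let $u_k$ be an integer nearest to $x_k-c_k$, and put $w=x-c-u$. Then
$\limsup\lvert w_k\rvert<1/(2\lambda(R))$. Hence there are $P$, $Q$, and $B$
as in Definition~\ref{d:length} with $R=PQ$ and
\[
L(PB)\limsup_{k\to\infty}\lvert w_k\rvert<1/2.
\]
The sequence $P(T)x$ is annihilated by $Q(T)$. By the condition on the roots
of $Q$, it is the sum of a periodic sequence and a sequence tending to $0$.
The integer sequence $s=P(T)u$ therefore has the form
\[
s=P(T)x-P(T)c-P(T)w=a-P(T)w+o(1)
\]
with $a$ periodic. In particular $s$ is bounded, and
\[
\limsup_{k\to\infty}\lvert(B(T)s)_k-(B(T)a)_k\rvert
\le L(PB)\limsup_{k\to\infty}\lvert w_k\rvert<1/2.
\]
By Lemma~\ref{l:round}, $s$ is ultimately periodic, that is,
$(T^p-1)P(T)u$ vanishes for large $k$ for some $p\ge1$. Thus $u$ is recurrent,
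and $y=c+w$ is bounded.
\end{proof}

\section{Discussion}\label{s:final}

The finiteness of $E$ is characterized in \cite[Corollary~1.5]{CYZ} under the
assumption that every $\alpha$ with $F_\alpha\ne0$ is a root of unity or has a
conjugate off the unit circle. The proof above gives a criterion without this
assumption.

\begin{cor}
Let $x$ be a real sequence annihilated by $R(T)$ for some nonzero $R\in\Z[X]$,
with coefficients $F_\alpha$. Then $E$ is finite if and only if both of the
following hold.
\begin{enumerate}[\upshape(A)]
\item Every $\alpha$ with $\lvert\alpha\rvert\ge1$ and $F_\alpha\ne0$ is an
  algebraic integer.
\item For all $\alpha$ and $\sigma$ with $\lvert\alpha\rvert\ge1$ and
  $\lvert\sigma\alpha\rvert\ge1$, the polynomial
  $\sigma F_\alpha-F_{\sigma\alpha}$ is constant, and it is zero unless
  $\alpha$ is a root of unity.
\end{enumerate}
\end{cor}

\begin{proof}
If $E$ is finite, take $u$ as in the proof of Theorem~\ref{t:main}(1). Its
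coefficients $G_\alpha$ satisfy (A) and (B), as shown in the proof of
Proposition~\ref{p:key}. By Lemma~\ref{l:isolate}(ii), $F_\alpha=G_\alpha$ for
$\lvert\alpha\rvert\ge1$.

Conversely, assume (A) and (B). The sequence $\sum_\zeta F_\zeta(0)\zeta^k$,
summed over the roots of unity, is periodic. It is real because
$\overline{F_\zeta}=F_{\bar\zeta}$. Subtracting it from $x$ does not affect
the finiteness of $E$, so we may assume that
$\sigma F_\alpha=F_{\sigma\alpha}$ whenever $\lvert\alpha\rvert\ge1$ and
$\lvert\sigma\alpha\rvert\ge1$. Let $S$ be a set of representatives, up to
Galois conjugacy, of the $\alpha$ with $\lvert\alpha\rvert\ge1$ and
$F_\alpha\ne0$. For $\alpha\in S$, every $\sigma$ fixing $\alpha$ fixes
$F_\alpha$, so $F_\alpha\in\Q(\alpha)[X]$. By (A), the rational numbers
\[
v_k=\sum_{\alpha\in S}\Tr_{\Q(\alpha)/\Q}\bigl(F_\alpha(k)\alpha^k\bigr)
\]
have a common denominator. The sequences $v$ and $x$ have the same coefficient
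at every $\beta$ with $\lvert\beta\rvert\ge1$. Hence $x-v$ tends to $0$, and
$E$ is finite.
\end{proof}

\end{document}
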